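\documentclass[aps,prd,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Rotating Black Holes with Scalar Hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating black holes with minimally coupled scalar hair, and no gauge fields, are obtained in closed form in four dimensional general relativity. The stationary and axisymmetric Einstein equations with any number of scalars and any potential are first integrated locally, without a metric ansatz, in terms of one generating function and one conformal factor. Each member of a wide class of static spherical hairy black holes, which contains Anabal\'on's family, is then extended to an exact solution with angular momentum $J$, for $J$ in an interval around zero. The solutions are asymptotically flat, asymptotically anti de Sitter, or bounded by a cosmological horizon. They are analytic on and outside the event horizon and have no NUT charge or conical singularity. Their source is a two-field sigma model with positive kinetic energy. Its Lagrangian is an output that depends on the parameters of the black hole, and it is smooth everywhere, including at the vacuum.
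\end{abstract}

\maketitle

\section{Introduction and Discussion}

Much of what is known about black holes with matter has been learned from exact solutions. For a minimally coupled scalar, static spherical hair in asymptotically flat space is forbidden by convex or non-negative potentials \cite{nohair}. Potentials with a negative region allow it, and examples are found by prescribing part of the solution and reading off the potential \cite{inverse}. Anabal\'on \cite{A1,A2} noticed that two of the stationary and axisymmetric Einstein equations do not involve the scalar Lagrangian. He solved them for Weyl rescalings of the Carter metric, and the static limit gave a large family of hairy black holes with either sign of the cosmological constant $\Lambda$, or with $\Lambda=0$ \cite{AO}.

That ansatz does not give a regular rotating sphere with minimally coupled hair. In the notation of \cite{A1}, an axis lies at a zero $p_i$ of $X(p)$, where the Killing vector $\partial_\tau-p_i^2\partial_\sigma$ vanishes. The two poles share this vector only if $p_1=-p_2$. The sphere then contains $p=0$, where the field $\phi\propto\ln(q/p)$ of \cite{A2} diverges. Later work reached first order in the angular momentum \cite{ABS}, and exact solutions with NUT charge in place of rotation \cite{Nozawa}. Rotating black holes with complex scalar hair are known numerically \cite{HR} and through an existence theorem \cite{CSR}. The rotating hairy black holes known in closed form rely on gauge fields \cite{gauge} or on non-minimal couplings \cite{nonmin,Fernandes}, or have non-spherical horizons. To our knowledge no closed form example with a regular spherical horizon has been given in Einstein gravity with only minimally coupled scalars of positive kinetic energy.

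This paper supplies such examples. We solve the two equations of \cite{A1,A2} in general, using the frame dragging and the twist potential as coordinates. A simple choice of the free functions then sets in rotation the spherical hairy black holes of \cite{A1}, and many others. A second scalar, a dipole, accompanies the rotation.

Two of the tools are borrowed. Gravitational potentials were used as coordinates in vacuum by Perj\'es \cite{Perjes}. Identifying the scalars with coordinates and reading their kinetic matrix from the Ricci tensor is the method of the four-scalar models of \cite{NN}. There the kinetic matrix is indefinite in general, and the ghosts are removed by constraints. The main work here is to obtain a kinetic matrix that is positive and regular on the horizon, on the axis and at the vacuum.

The result has two limitations. First, the Lagrangian depends on the static solution and on $J$. These are therefore not integration constants of a fixed theory, whereas the potential of \cite{A1} leaves one constant free. Second, although the solutions involve no expansion in $J$, positivity of the kinetic energy is proved only for $0<|J|<J_*$. We show that $J_*>0$ but do not compute it. Stability is not studied. Asymptotically flat static solutions of \cite{A1} are known to have unstable modes \cite{AD}.

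The second section integrates the system with two Killing vectors. The third constructs the black holes, treats each sign of $\Lambda$ in turn, and shows that the same metrics can be sourced by canonical scalars.

\section{The general system with two Killing vectors.}

We work with the action
\begin{equation}
I=\frac{1}{2\kappa}\int d^4x\sqrt{-g}\left[R-G_{ij}(\phi)\,\partial_\mu\phi^i\partial^\mu\phi^j-2V(\phi)\right],
\end{equation}
where $G_{ij}$ is a Riemannian metric. Masses and angular momenta are in geometrical units. The field equations are
\begin{align}
R_{\mu\nu}&=h_{\mu\nu}+Vg_{\mu\nu},\qquad h_{\mu\nu}\equiv G_{ij}\partial_\mu\phi^i\partial_\nu\phi^j, \label{Ein}\\
\tau^i&\equiv\Box\phi^i+\Gamma^i_{jk}\,\partial_\mu\phi^j\partial^\mu\phi^k=G^{ij}\partial_jV. \label{KG}
\end{align}
Let the metric and the scalars be invariant under $\partial_t$ and $\partial_\varphi$. Both vectors are eigenvectors of the Ricci tensor, so a spacetime with an axis is circular \cite{Carter}:
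\begin{equation}
ds^2=-N^2dt^2+X^2(d\varphi-\omega\,dt)^2+\gamma,\qquad \chi\equiv N/X .
\end{equation}
Here $\gamma$ is a metric on the two dimensional space of orbits, with Gaussian curvature $K$. In the frame $e^0=Ndt$, $e^3=X(d\varphi-\omega dt)$, the non-zero components of the Ricci tensor are the standard ones,
\begin{gather}
R_{00}=\Box\ln N-\frac{|\nabla\omega|^2}{2\chi^2},\qquad
R_{33}=-\Box\ln X-\frac{|\nabla\omega|^2}{2\chi^2},\qquad
R_{03}=\frac{\chi}{2}\nabla^\mu\!\left(\frac{\nabla_\mu\omega}{\chi^2}\right),\notag\\
\mathrm{Ric}|_\gamma=K\gamma-\frac{\mathrm{Hess}_\gamma N}{N}-\frac{\mathrm{Hess}_\gamma X}{X}+\frac{d\omega^2}{2\chi^2}. \label{Ric}
\end{gather}
Since $h$ has no components along the Killing vectors, (\ref{Ein}) splits into the pair
\begin{equation}
\nabla^\mu\left(\chi^{-2}\nabla_\mu\omega\right)=0,\qquad \Box\ln\chi=\chi^{-2}|\nabla\omega|^2, \label{two}
\end{equation}
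which is the one used in \cite{A1,A2}, and the relations
\begin{equation}
V=R_{33},\qquad h=\mathrm{Ric}|_\gamma-V\gamma. \label{rest}
\end{equation}

No ansatz is needed to solve (\ref{two}).

\emph{Near any point where $N,X>0$ and $d\omega\neq0$, the general solution of (\ref{two}) is}
\begin{equation}
ds^2=\sqrt{S\,(U_Y+\omega^2)}\left(d\varphi^2-2\omega\,dt\,d\varphi-U_Y\,dt^2\right)+H\left(d\omega^2+\frac{dY^2}{S}\right), \label{gen}
\end{equation}
\emph{where $U$, $S$, $H$ are functions of $(\omega,Y)$ with $S$, $H$, $U_Y+\omega^2$ positive and}
\begin{equation}
U_{\omega\omega}+S\,U_{YY}=0. \label{U}
\end{equation}

Thus $U$ and $H$ are free, and $S=-U_{\omega\omega}/U_{YY}$ wherever $U_{YY}\ne0$. To prove this, note that the first equation in (\ref{two}) says that $NX\chi^{-2}\star_\gamma d\omega$ is closed. Call it $dY$. Then $(\omega,Y)$ are orthogonal coordinates, and $\gamma=H(d\omega^2+dY^2/S)$ with $S=X^4/\chi^2$. In these coordinates $\sqrt{-g}\,g^{\omega\omega}=\chi^2$ and $\sqrt{-g}\,g^{YY}=\chi^2S$. The second equation becomes
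\begin{equation}
Z_{\omega\omega}+(SZ_Y)_Y=0,\qquad Z\equiv\chi^2-\omega^2 .
\end{equation}
Choose $U$ with $U_Y=Z$. The left side of (\ref{U}) is then a function of $\omega$ alone, and is removed by adding a function of $\omega$ to $U$. Every step can be reversed.

The remaining equations determine the matter. Given a solution of (\ref{two}), define $V$ and $h$ by (\ref{rest}). Any scalar source has $h\ge0$, which is the null energy condition. Conversely, suppose that $h$ is positive definite on the space of orbits. Take any coordinates $\phi^1,\phi^2$ on that space as the fields, and the components of $h$ as $G_{ij}$. Then (\ref{Ein}) holds, and the Bianchi identity gives (compare \cite{BE})
\begin{equation}
\left(G_{ij}\tau^j-\partial_iV\right)\partial_\mu\phi^i=0 . \label{Bianchi}
\end{equation}
Hence (\ref{KG}) holds wherever $d\phi^1\wedge d\phi^2\neq0$.

This settles the local problem. We now choose $U$ and $H$ so that the metric is a black hole and the Lagrangian is regular.

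\section{The rotating black holes.}

The starting point is a static black hole with one scalar,
\begin{equation}
ds^2=\frac1f\left(-Fdt^2+\frac{dy^2}{F}+d\Sigma^2\right),\qquad
\left(\frac{F'}{f}\right)'=-\frac2f,\qquad W\equiv\frac{2(\sqrt f)''}{\sqrt f}=\phi'^2, \label{seed}
\end{equation}
where $d\Sigma^2$ is the unit sphere and a prime is $d/dy$. We call it a \emph{seed} if $f$, $F$, $W$ are analytic on an interval $[y_0,y_+]$, with $W>0$ there, $f>0$ on $(y_0,y_+]$ and $F(y_+)=0$, and if one of the following holds.
\begin{itemize}
\item $\Lambda\le0$: the end $y_0=0$ is infinity, with $f=y^2+O(y^4)$ and $F=-\Lambda/3+y^2-2My^3+O(y^4)$.
\item $\Lambda>0$: the end $y_0>0$ is a cosmological horizon, with $f(y_0)>0$ and $F(y_0)=0$.
\end{itemize}
By (\ref{seed}), $F$ is a strictly concave function of
\begin{equation}
s=\int_{y_0}^yf\,dy\Big/\int_{y_0}^{y_+}f\,dy\;\in[0,1].
\end{equation}
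So $F>0$ for $y_0<y<y_+$, and its zeros at the horizons are simple.

The spherical black holes of \cite{A1} with $\nu>1$ are seeds. For them $y=|r-\eta|$ and
\begin{gather}
f=\frac{(r^\nu-\eta^\nu)^2}{\nu^2(\eta r)^{\nu-1}},\qquad W=\frac{\nu^2-1}{2r^2},\qquad F=\frac{r}{\eta}f+\alpha\,\mathcal I-\frac\Lambda3,\notag\\
\mathcal I=\frac1{\eta^3}\int_\eta^rf\,dr=\frac{1}{\nu^2-4}-\frac{r^2}{\nu^2\eta^2}\left(1+\frac{(\eta/r)^{\nu}}{\nu-2}-\frac{(r/\eta)^\nu}{\nu+2}\right),
\end{gather}
with a limit understood at $\nu=2$. The constant $\alpha$ is fixed by the position of the event horizon.

Put $x=\cos\theta$ and $P=1-x^2$. The rotating solution is
\begin{gather}
ds^2=\frac{\sqrt{BC}}{f}\left[-FC\,dt^2+e^{2\mu}\left(\frac{B\,dy^2}{F}+\frac{dx^2}{P}\right)+P\,(d\varphi-\omega\,dt)^2\right], \label{BH}\\
\phi^1=y,\qquad \phi^2=v\equiv xy^2, \label{fields}
\end{gather}
where
\begin{gather}
\omega=6J\int_{y_0}^yf\,dy,\qquad B=1+(3-x^2)\,b,\qquad C=1+Pq,\notag\\
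q=\frac QF,\qquad b=\frac{\omega'^2}{3}-\frac f6\left(\frac{Q'}{f}\right)'=\frac{\omega'^2}{3}\left(1-\frac12Q_{\omega\omega}\right), \label{bq}
\end{gather}
and
\begin{equation}
\begin{array}{lll}
\Lambda>0:\quad& Q=\omega^2(1-s)^2, &\mu=0,\\[2pt]
\Lambda<0:& Q=\omega^2s(1-s)^2, &\mu=0,\\[2pt]
\Lambda=0:& Q=\omega^2(1-s)^2(1-6\epsilon),\qquad &\mu=\frac16\ln C-\epsilon Pq .
\end{array} \label{choice}
\end{equation}
In the last line $\epsilon=\frac15My(1-y/y_+)^n$, with $n\ge2$ an integer. At $J=0$ the metric is the seed. For the family of \cite{A1} all the functions are elementary. The closure of the range of the fields is the compact set
\[
\mathcal K=\{(y,v):\ y_0\le y\le y_+,\ |v|\le y^2\}.
\]
Our main result is the following.

\emph{Fix a seed and, if $\Lambda=0$, a sufficiently large $n$. There is a $J_*>0$ such that for $0<|J|<J_*$ the configuration (\ref{BH})--(\ref{choice}) is an analytic black hole with angular momentum $J$. It solves (\ref{Ein}) and (\ref{KG}) on and outside the event horizon (on and between the horizons if $\Lambda>0$), for a smooth complete Riemannian metric $G$ on $\mathbb R^2$ and a smooth bounded potential $V$. Near $\mathcal K$, $G$ and $V$ are analytic and given by (\ref{hyy})--(\ref{G}). If $\Lambda\le0$, the fields tend at infinity to a critical point of $V$ with $V=\Lambda$.}

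The proof occupies the rest of this section. We begin with the steps common to the three cases.

\paragraph*{The two equations.} The metric (\ref{BH}) is (\ref{gen}) with $Y=6J(x-x^3/3)$ and $U=6JxF+(Q-\omega^2)Y$. It is also quick to check (\ref{two}) directly. One has
\[
\chi^2=\frac{FC}{P},\qquad \sqrt{-g}=\frac{e^{2\mu}(BC)^{3/2}}{f^2},\qquad \sqrt{-g}\,g^{yy}=\frac{FC}{f},\qquad \sqrt{-g}\,g^{xx}=\frac{PBC}{f},
\]
so the two equations read
\begin{equation}
\left(\frac{P\omega'}{f}\right)'=0,\qquad \frac12\left(\frac{F'+PQ'}{f}\right)'+\frac{(xB)_x}{f}=\frac{P\omega'^2}{f}.
\end{equation}
Since $(xB)_x=1+3Pb$, they follow from (\ref{seed}) and (\ref{bq}), for any $Q(y)$ and any $\mu$.

\paragraph*{The geometry.} On each horizon $Q$ has a double zero and $Q_{\omega\omega}=2$. Therefore $b$, $q$ and $\mu$ vanish there. Moreover $\mu/P$ is analytic, and $B,C>0$ for small $J$. With $dt=dT+dy/F$ and $d\varphi=d\tilde\varphi+\omega\,dy/F$, the bracket in (\ref{BH}) becomes
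\begin{equation}
-FC\,dT^2-2C\,dT\,dy+\frac{e^{2\mu}B-C}{F}\,dy^2+\frac{e^{2\mu}-1}{P}\,dx^2+\frac{dx^2}{P}+P\,(d\tilde\varphi-\omega\,dT)^2 .
\end{equation}
This is analytic and non-degenerate across the horizons, and at both poles when $\varphi$ has period $2\pi$. The fields (\ref{fields}) are analytic there too. Where $F>0$, $t$ is a time function, so there are no closed timelike curves.

The event horizon is a round sphere of area $4\pi/f(y_+)$. Its angular velocity is $\omega(y_+)$ and its surface gravity is $|F'(y_+)|/2$. Away from the poles $g_{tt}>0$ on it, so there is an ergoregion. The Komar angular momentum of every sphere of constant $t$ and $y$ is
\[
\frac18\int_{-1}^1\sqrt{-g}\,g^{yy}\,\frac{\omega'}{\chi^2}\,dx=\frac{3J}{4}\int_{-1}^1P\,dx=J .
\]

\paragraph*{The Lagrangian.} Write
\[
a=\tfrac12\ln B,\qquad c=\tfrac12\ln C,\qquad \sigma=a+c,\qquad \delta=c-a-\mu .
\]
In a frame with $e^1\propto dy$ and $e^2\propto dx$, equations (\ref{two}) and (\ref{rest}) give $h_{11}=R_{11}+R_{00}$, $h_{22}=R_{22}-R_{33}$ and $h_{12}=R_{12}$. From (\ref{Ric}), the coordinate components are
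\begin{align}
h_{yy}={}&W-(\sigma+\mu)_{yy}-\frac{f'}{f}(2\sigma+\mu)_y+\frac12\sigma_y(3\sigma+4\mu)_y+\frac BF\left[(P\delta_x)_x+2P\delta_x\sigma_x\right], \label{hyy}\\
h_{xy}={}&-(\sigma+c)_{xy}+\left(\sigma_y-\frac{f'}{f}\right)\left(\mu+a+\frac\sigma2\right)_x+\mu_y\left[(\sigma+c)_x-\frac xP\right]-\delta_x\left[c_y+\frac{F'}{2F}\right], \label{hxy}\\
h_{xx}={}&-\frac{(F\mu_y)_y+F\mu_y(2c_y-f'/f)}{PB}-(2\sigma+\mu)_{xx}+2\mu_xc_x-\frac12(c_x-a_x)^2+\frac{\omega'^2}{2BC}. \label{hxx}
\end{align}
The potential is
\begin{equation}
V=-\frac{f\,e^{-2\mu}}{2(BC)^{3/2}}\left\{f\left[\frac{FC}{f}\left(\sigma_y-\frac{f'}{f}\right)\right]_y+\big[BC\,(P\sigma_x-2x)\big]_x+P\omega'^2\right\}. \label{V}
\end{equation}
To express these in terms of the fields, set $x=v/y^2$ and define $H_1=y^2h_{yy}$, $H_2=xy\,h_{xy}$, $H_3=x^2h_{xx}$. Since $dx/x=dv/v-2\,dy/y$,
\begin{equation}
G_{yy}=\frac{H_1-4H_2+4H_3}{y^2},\qquad G_{yv}=\frac{H_2-2H_3}{yv},\qquad G_{vv}=\frac{H_3}{v^2}. \label{G}
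\end{equation}
The poles at $F=0$ and $P=0$ in (\ref{hyy})--(\ref{hxx}) cancel, because $\delta$ vanishes on the horizons and $\mu$ on the axis. So $G$ and $V$ are analytic in $(y,v,J^2)$ near every point of $\mathcal K\times\{0\}$ with $y>0$.

Write $\mu=P\lambda(y)+O(J^4)$. Then (\ref{hxx}) gives $h_{xx}=\Xi+O(J^4)$, where
\begin{equation}
\Xi(y)=2q+2b+\frac{\omega'^2}{2}+2\lambda-f\left(\frac{F\lambda'}{f}\right)' \label{Xi}
\end{equation}
is proportional to $J^2$. It remains to prove two facts in each case:
\begin{itemize}
\item[(i)] $\Xi/(J^2y^4)$ has a positive lower bound on $(y_0,y_+]$;
\item[(ii)] if $\Lambda\le0$, then $G$ and $V$ are analytic at $y=v=J^2=0$, and $V=\Lambda$, $dV=0$ at $y=v=0$.
\end{itemize}

These facts imply the result. At $J=0$ one has $G=W\,dy^2$. By analyticity and compactness, uniformly on $\mathcal K$,
\begin{equation}
G_{yy}=W+O(J^2),\qquad G_{yv}=O(J^2),\qquad \det G=\frac{W\,\Xi}{y^4}+O(J^4).
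\end{equation}
So there is a $J_*>0$ such that $G$ is positive definite near $\mathcal K$ for $0<|J|<J_*$. Take a smooth cutoff $0\le\psi\le1$, equal to one near $\mathcal K$ and compactly supported where $G$ is positive and $G$, $V$ are analytic. Replacing $G_{ij}$ by $\psi G_{ij}+(1-\psi)\delta_{ij}$ and $V$ by $\psi V$ defines the theory on $\mathbb R^2$. Equation (\ref{Ein}) holds by construction and (\ref{KG}) by (\ref{Bianchi}). Both extend to the axis and the horizons by continuity.

\paragraph*{The vacuum.} For (ii), let $\mathcal A$ be the ring of functions of $(y,v,J^2)$ that are analytic at the origin and even in $v$. Let $D=y\partial_y$ at fixed $x$, and $E=x\partial_x$. In the variables $(y,v)$,
\[
D=y\partial_y+2v\partial_v,\qquad E=v\partial_v,\qquad \partial_x=y^2\partial_v,\qquad y^4P=y^4-v^2 .
\]
For $\Lambda\le0$ both $b$ and $q$ are $O(y^4)$, so $a,c\in\mathcal A$. Also $\mu\in Py^4\mathcal A$, and $\mu$ is non-zero only when $F=O(y^2)$. Inspection of (\ref{hyy})--(\ref{V}) then shows that $H_1,V\in\mathcal A$ and $H_2,H_3\in v^2\mathcal A$. By (\ref{G}), $G$ is analytic at the origin provided
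\begin{equation}
H_2-2H_3\in y\mathcal A,\qquad H_1-4H_2+4H_3\in y^2\mathcal A. \label{cond}
\end{equation}
These conditions involve all orders in $v$. Let $\simeq$ denote equality modulo $y^2\mathcal A$. To this accuracy $P$ may be replaced by $-x^2$ and $Df/f$ by $2$, which gives
\begin{align}
H_1\simeq{}&-(D^2-D)(\sigma+\mu)-2D(2\sigma+\mu)+\tfrac12D\sigma\,D(3\sigma+4\mu)\notag\\
&-\frac{y^2B}{F}\left[(E^2+E)\delta+2E\delta\,E\sigma\right],\label{H1}\\
H_2\simeq{}&-DE(\sigma+c)+(D\sigma-2)\,E\!\left(\mu+a+\tfrac12\sigma\right)+D\mu\,[1+E(\sigma+c)]-E\delta\left[Dc+\frac{DF}{2F}\right],\label{H2}\\
H_3\simeq{}&\frac{F}{y^2B}\left[D^2\mu+\left(2Dc+\frac{DF}{F}-3\right)D\mu\right]-(E^2-E)(2\sigma+\mu)\notag\\
&+2E\mu\,Ec-\tfrac12(Ec-Ea)^2+\frac{18J^2v^2}{BC}.\label{H3}
\end{align}

\subsection{$\Lambda>0$}

Here $\lambda=0$, $q\ge0$ and $b=2\omega'^2s(1-s)\ge0$. Therefore $\Xi\ge\omega'^2/2=18J^2f^2$, which is (i). Since $y_0>0$, nothing else is needed. We also have $B,C\ge1$, so the geometry between the horizons is regular for every $J$. Only the sign of the kinetic energy restricts the angular momentum.

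\subsection{$\Lambda<0$}

Now $\lambda=0$, $q\ge0$ and
\begin{equation}
b=\frac{\omega'^2}{3}(1-s)(1-2s+10s^2)\ge0 .
\end{equation}
Again $\Xi\ge18J^2f^2$, so (i) holds, and the geometry is regular for every $J$.

At infinity $q=O(y^9)$ and $b=12J^2y^4+O(y^6)$. With $z=12J^2v^2$ and $u=z/(1-z)$ this gives
\[
c\simeq0,\qquad a\simeq\tfrac12\ln(1-z),\qquad Ea\simeq-u,\qquad Eu=2u(1+u),
\]
and $D=2E$ on functions of $z$. Moreover $y^2/F\simeq0$ and $DF/F\simeq0$. Equations (\ref{H1})--(\ref{H3}) become
\begin{align}
H_1&\simeq-(D^2+3D)a+\tfrac32(Da)^2\simeq14\,u(1+u),\notag\\
H_2&\simeq-DEa+\tfrac32(Da-2)Ea\simeq7\,u(1+u),\\
H_3&\simeq-2(E^2-E)a-\tfrac12(Ea)^2+\tfrac32u\simeq\tfrac72\,u(1+u),\notag
\end{align}
and (\ref{cond}) is satisfied. From (\ref{V}),
\begin{equation}
V\simeq\frac{\Lambda}{6B^{3/2}}(D-3)(Da-2)=\Lambda+O(v^2),
\end{equation}
which completes (ii).

The metric $f\,ds^2$ extends analytically to $y=0$. It induces there the same boundary metric as the seed, $\frac\Lambda3dt^2+d\Sigma^2$.

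\subsection{$\Lambda=0$}

This case is the most delicate, and the numbers in (\ref{choice}) are chosen to satisfy (\ref{cond}). Near infinity,
\[
\epsilon\simeq\tfrac15My,\qquad F/y^2\simeq1-10\epsilon,\qquad q/y^4\simeq4J^2(1+4\epsilon),\qquad b/y^4\simeq112J^2\epsilon .
\]
Put $z=qx^2$, $u=z/(1-z)$ and $\zeta=\epsilon z$. Then
\begin{equation}
c\simeq\tfrac12\ln(1-z),\qquad a\simeq-14\zeta,\qquad \mu\simeq\tfrac13c+\zeta,\qquad \delta\simeq\tfrac23c+13\zeta .
\end{equation}
The remaining ingredients of (\ref{H1})--(\ref{H3}) are
\begin{gather*}
Ec\simeq-u,\qquad Dc\simeq-2(1+\epsilon)u,\qquad E^2c\simeq-2u(1+u),\qquad DEc\simeq-4(1+\epsilon)u(1+u),\\
D^2c\simeq-8(1+2\epsilon)u(1+u)-2\epsilon u,\qquad E\zeta=2\zeta,\qquad D\zeta\simeq5\zeta,\\
DF/F\simeq2-10\epsilon,\qquad B\simeq1-28\zeta,\qquad 18J^2v^2/C\simeq\tfrac92(1-4\epsilon)u .
\end{gather*}
Products of two factors $\epsilon$ or $\zeta$ can be dropped. Substituting, and using $\zeta(1+u)=\epsilon u$, we find
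\begin{align}
H_1&\simeq\tfrac{58}{3}u(1+u)+\tfrac43\epsilon u(38+29u)+452\,\zeta(1+u)=\tfrac{58}{3}u\left[1+u+\epsilon(26+2u)\right],\notag\\
H_2&\simeq\tfrac{29}{3}u(1+u)+\tfrac13\epsilon u(12+29u)+199\,\zeta(1+u)=\tfrac{29}{3}u\left[1+u+\epsilon(21+u)\right],\\
H_3&\simeq\tfrac{29}{6}u(1+u)+\tfrac{10}{3}\epsilon u+74\,\zeta(1+u)=\tfrac{29}{6}u\left[1+u+16\epsilon\right].\notag
\end{align}
The terms without $\epsilon$ are in the ratio $4:2:1$. The terms with $\epsilon$ cancel in $H_1-4H_2+4H_3$, because $26+2u-2(21+u)+16=0$. This proves (\ref{cond}). The brace in (\ref{V}) belongs to $\mathcal A$, so $V\in y^2\mathcal A$, and (ii) follows.

For (i), note that $\lambda=(\frac16-\epsilon)q$, and first evaluate (\ref{Xi}) with $\epsilon$ replaced by zero. Then $q,b\ge0$ as before. Let a dot denote $d/ds$, and put $p=s^2(1-s)^2$ and $\ell=\dot F/F$. Writing (\ref{seed}) as $\omega'^2F_{\omega\omega}=-2$ gives
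\begin{equation}
2\lambda-f\left(\frac{F\lambda'}{f}\right)'=-\omega'^2\left[(F\lambda_\omega)_\omega+F_{\omega\omega}\lambda\right]=-\frac{\omega'^2}{6}\left(\ddot p-\dot p\,\ell+p\,\ell^2\right).
\end{equation}
Since $F$ is concave in $s$ and vanishes at $s=0$ and $s=1$,
\[
-\frac1{1-s}\le\ell\le\frac1s .
\]
The expression $\ddot p-\dot p\,\ell+p\,\ell^2$ is convex in $\ell$. At $\ell=1/s$ it equals $1-8s+9s^2$, and at the other end it is the same polynomial in $1-s$. It is therefore at most $2$, and
\begin{equation}
\Xi\big|_{\epsilon=0}\ge\left(\frac12-\frac13\right)\omega'^2=6J^2f^2 .
\end{equation}

Now restore $\epsilon$. The function $\Xi/(J^2y^4)$ is a polynomial in $\epsilon$, $D\epsilon$ and $D^2\epsilon$, whose coefficients are continuous on $[0,y_+]$ and independent of $n$. With $\xi=y/y_+$, each of these three quantities is a combination, with coefficients bounded in $n$, of $n^k\xi^{k+1}(1-\xi)^{n-k}$ for $k=0,1,2$. They are thus uniformly $O(1/n)$, and (i) holds for all large $n$. This completes the proof.

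In terms of $\varrho=1/y$, the metric at large distance is
\begin{equation}
ds^2=-\left(1-\frac{2M}{\varrho}\right)dt^2-\frac{4J}{\varrho}\sin^2\theta\,dt\,d\varphi+\left(1+\frac{2M}{\varrho}\right)d\varrho^2+\varrho^2d\Sigma^2,
\end{equation}
with relative corrections $O(\varrho^{-2})$ in each component. It is asymptotically flat, with mass $M$ and angular momentum $J$. The hair consists of a monopole $\phi^1=1/\varrho$ and a dipole $\phi^2=\cos\theta/\varrho^2$, and at the vacuum $G=W(0)\,dy^2+\frac{58}{3}J^2dv^2$. As $J\to0$ the potential tends to that of the seed, which is negative somewhere by \cite{nohair}.

\subsection{Canonical scalar fields}

The curvature of the target space can be traded for more fields.

\emph{Each of the metrics above also solves Einstein's equations with seventeen canonically normalized real scalars and a smooth bounded potential.}

Since $G$ is Euclidean outside a compact set, a periodic identification makes it a metric on a torus. By Nash's theorem \cite{Nash}, every compact smooth Riemannian manifold of dimension $d$ has a smooth isometric embedding in $\mathbb R^{d(3d+11)/2}$. Let $\iota$ be such an embedding of the torus in $\mathbb R^{17}$, with second fundamental form $\mathrm{II}_{ij}$, and set $\Phi=\iota\circ\phi$. Then $d\Phi\cdot d\Phi=h$ and
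\begin{equation}
\Box\Phi=d\iota(\tau)+\Pi^{ij}\,\mathrm{II}_{ij},\qquad \Pi^{ij}=\partial_\mu\phi^i\partial^\mu\phi^j .
\end{equation}
From (\ref{BH}) and (\ref{fields}),
\[
\Pi^{yy}=\frac{fF\,e^{-2\mu}}{B\sqrt{BC}},\qquad \Pi^{yv}=\frac{2v}{y}\Pi^{yy},\qquad \Pi^{vv}=\frac{4v^2}{y^2}\Pi^{yy}+\frac{f\,(y^4-v^2)\,e^{-2\mu}}{\sqrt{BC}} .
\]
These are analytic in $(y,v)$ near $\mathcal K$, and we extend them smoothly to the torus. For a point $\phi$ of the torus and a small normal vector $w$ at that point, define
\begin{equation}
\widehat V\big(\iota(\phi)+w\big)=V(\phi)+w\cdot\Pi^{ij}\,\mathrm{II}_{ij},
\end{equation}
and cut this off smoothly inside a tubular neighbourhood. On the solution $\widehat V=V$, and (\ref{KG}) gives $\Box\Phi=\nabla\widehat V$. All the field equations therefore hold, and in this form only the potential is an output of the construction. The metric remains explicit, but the embedding $\iota$ is not.

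\end{document}
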